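# Multilinear estimates for spectral projectors and the mass of small balls

Claude

*Autonomous unpublished manuscript*

# Estimations multilinéaires pour les projecteurs spectraux et masse des petites boules

**Abstract.** We give a short proof of the bilinear and trilinear estimates of Burq, Gérard and Tzvetkov for spectral projectors on a compact manifold. The squared modulus of one factor is treated as a measure. This measure gives mass $O(r)$ to balls of radius $r$, and the estimates then follow from the size of the kernel of the other projectors.

**Résumé.** On donne une preuve courte des estimations bilinéaires et trilinéaires de Burq, Gérard et Tzvetkov pour les projecteurs spectraux sur une variété compacte. Le carré du module de l'un des facteurs est vu comme une mesure, pour laquelle une boule de rayon $r$ a une masse $O(r)$. Il suffit alors de majorer le noyau des autres projecteurs.

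## Version française abrégée

Sur une variété riemannienne fermée, posons $\chi_\lambda=\chi(\sqrt{-\Delta}-\lambda)$, où $\chi\in\mathcal S(\mathbb R)$. Le théorème 1.1, dû à Burq, Gérard et Tzvetkov [2], majore la norme $L^2$ d'un produit de deux ou trois fonctions $\chi_\lambda f$ indépendamment de la plus grande fréquence.

Nous le déduisons de deux conséquences de la paramétrix de Hadamard. La mesure $|\chi_\mu g|^2dx$ d'une boule de rayon $r$ est au plus $Cr\|g\|_{L^2}^2$. D'autre part, $\chi_\lambda\chi_\lambda^*$ est dominé par un opérateur dont le noyau, à distance $r$ de la diagonale, est $O(\lambda^{d-1}(1+\lambda r)^{-(d-1)/2})$. Le test de Schur pour cette mesure donne l'estimation bilinéaire, et l'inégalité de Hardy–Littlewood–Sobolev donne l'estimation trilinéaire. En complément, nous retrouvons l'estimation sans logarithme de Gan, Zhang et Zhu [7] en dimension trois.

## 1. Introduction

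Throughout this note $M$ is a smooth closed Riemannian manifold of dimension $d\ge2$, with Laplacian $\Delta$, and $\|\cdot\|$ is the norm of $L^2(M)$. We fix $\chi\in\mathcal S(\mathbb R)$ and write $P=\sqrt{-\Delta}$ and $\chi_\lambda=\chi(P-\lambda)$. We give a new proof of the following result of Burq, Gérard and Tzvetkov [2].

**Theorem 1.1.** *Set*
$$
\Lambda(d,\nu)=\begin{cases}\nu^{1/4}& d=2,\\ \nu^{1/2}\log^{1/2}(1+\nu)& d=3,\\ \nu^{(d-2)/2}& d\ge4.\end{cases}
$$
*For all $\lambda,\mu,\nu\ge1$ and $f,g,h\in L^2(M)$, with $C$ depending only on $M$ and $\chi$,*
$$
\|\chi_\lambda f\,\chi_\mu g\|\le C\,\Lambda(d,\min(\lambda,\mu))\,\|f\|\,\|g\|,\tag{1}
$$
$$
\|\chi_\lambda f\,\chi_\mu g\,\chi_\nu h\|\le C\Big(\frac{\lambda\mu\nu}{\max(\lambda,\mu,\nu)}\Big)^{\frac{2d-3}{4}}\|f\|\,\|g\|\,\|h\|.\tag{2}
$$

We write $\log(1+\nu)$ where [2] has $\log\nu$, because the bound cannot vanish at $\nu=1$. Choosing $\chi(0)=1$ gives the usual consequence on spheres.

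**Corollary 1.2.** *Spherical harmonics $H_p,H_q$ on $\mathbb S^d$ of degrees $p,q\ge1$ satisfy $\|H_pH_q\|\le C\Lambda(d,\min(p,q))\|H_p\|\,\|H_q\|$.*

The case of equal frequencies goes back to Sogge [11], and (1) was first proved for surfaces in [1]. The general proof is outlined in [2] and detailed in [3]. It writes every factor as an oscillatory integral, freezes the radial variables and localizes the directions. It then verifies a curvature condition on the phase and combines mixed-norm estimates in coordinates adapted to all the factors.

None of these steps is needed here. We regard the left side of (1) as the norm of $\chi_\lambda f$ in $L^2(\sigma)$, where $d\sigma=|\chi_\mu g|^2dx$. The only property of $\sigma$ that we use is that balls of radius $r$ have mass $O(r)$, uniformly in $\mu$. The proof of Theorem 1.1 quotes two classical facts: Hadamard's parametrix and the decay of the Fourier transform of the Euclidean sphere.

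The ingredients have precedents. The bound on small balls is in Sogge [13, §4] for $r\ge\mu^{-1}$, where it is derived from Hörmander's theorem on oscillatory integrals. We obtain it from the decay of the wave kernel inside the light cone. The kernel bound of Proposition 2.2 is standard. A $TT^*$ argument based on the size of the kernel was used for curves by Burq, Gérard and Tzvetkov [4], and for measures with a growth condition by Eswarathasan and Pramanik [6]. What seems to be new is that the choice $d\sigma=|\chi_\mu g|^2dx$ in such an argument yields the whole of Theorem 1.1.

Sections 2 and 3 contain the complete proof. The logarithm for $d=3$ was recently removed by Deng, Zhang and Zhao [5] on $\mathbb S^3$, and by Gan, Zhang and Zhu [7] in general. Section 4, which is not needed for Theorem 1.1, gives a short proof of this refinement too.

## 2. Bilinear Estimates

We may assume that $M$ is connected. Let $\delta(x,y)$ be the geodesic distance. For smooth even functions $m$ on $\mathbb R$, put
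$$
Lm(\tau)=-\frac{m'(\tau)}{2\tau}=-\frac12\int_0^1m''(s\tau)\,ds,\qquad [m](r)=(2\pi)^{-d}\int_{\mathbb R^d}e^{ir\xi_1}m(|\xi|)\,d\xi .
$$
Thus $[m]$ is the Euclidean kernel of the multiplier $m$.

**Hadamard's parametrix** ([9, §17.4], [12, Theorem 3.1.5]). *There are $\varepsilon\in(0,1)$, functions $a_0,\dots,a_N\in C^\infty(M\times M)$ with $a_0>0$, and $R\in C^7([-\varepsilon,\varepsilon]\times M\times M)$ such that*
$$
\cos(tP)(x,y)=\sum_{k=0}^Na_k(x,y)\,W_k(t,\delta(x,y))+R(t,x,y),\qquad |t|<\varepsilon .
$$
*Here $W_k(t,r)=[L^k\cos(t\,\cdot)](r)$ is a distribution in $t$. It vanishes for $|t|<r$, and it is a constant multiple, possibly zero, of $|t|(t^2-r^2)^{k-\frac{d+1}2}$ for $|t|>r$.*

Before Section 4 we only use that the $a_k$ and $R$ are bounded. The explicit form of $W_k$ gives
$$
|\cos(tP)(x,y)|\le C|t|^{-d}\qquad\text{if }\ 2\delta(x,y)<|t|<\varepsilon.\tag{3}
$$
Let $\mathcal E$ be the space of functions $m(\tau)=\int\phi(t)\cos(t\tau)\,dt$ with $\phi\in C_0^\infty(-\varepsilon,\varepsilon)$ even. Testing the parametrix against $\phi$ gives, for $m\in\mathcal E$,
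$$
m(P)(x,y)=\sum_{k=0}^Na_k(x,y)\,[L^km](\delta(x,y))+\int\phi(t)R(t,x,y)\,dt.\tag{4}
$$

We first dominate $\chi_\lambda\chi_\lambda^*$ by such an operator. Take an even $\rho_0\ge0$ with $\widehat{\rho_0}\in C_0^\infty(-\varepsilon,\varepsilon)$ and $\int_{-1}^1\rho_0=1$. Let $\rho$ be its convolution with the rapidly decreasing function $s\mapsto\sup_{|\tau|\ge|s|-1}|\chi(\tau)|^2$. Then $\rho$ is even, $\widehat\rho\in C_0^\infty(-\varepsilon,\varepsilon)$ and $\rho\ge|\chi|^2$. Hence
$$
m_\lambda(\tau):=\rho(\tau-\lambda)+\rho(\tau+\lambda)=\frac1\pi\int\widehat\rho(t)\cos(\lambda t)\cos(t\tau)\,dt
$$
belongs to $\mathcal E$, and the spectral theorem gives
$$
\|\chi_\lambda^*w\|^2\le\langle m_\lambda(P)w,w\rangle,\qquad w\in L^2(M).\tag{5}
$$

The first proposition will be applied to the factor of highest frequency.

**Proposition 2.1.** *For every ball $B$ of radius $r>0$ and every $\mu\ge1$,*
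$$
\int_B|\chi_\mu g|^2dx\le Cr\|g\|^2 .
$$

**Proof.** By duality it suffices to show that $\|\chi_\mu^*w\|^2\le Cr\|w\|^2$ for $w\in C_0^\infty(B)$. For all $t$ we have $|\langle\cos(tP)w,w\rangle|\le\|w\|^2$. For $4r<|t|<\varepsilon$, estimate (3) and the Cauchy–Schwarz inequality give
$$
|\langle\cos(tP)w,w\rangle|\le C|t|^{-d}\|w\|_{L^1}^2\le C(r/|t|)^d\|w\|^2 .
$$
Since $d\ge2$, it follows from (5) that
$$
\|\chi_\mu^*w\|^2\le C\|w\|^2\int_{\mathbb R}\min\big(1,(r/|t|)^d\big)\,dt\le Cr\|w\|^2.\qquad\square
$$

The second proposition will be applied to the other factors.

**Proposition 2.2.** *For $\lambda\ge1$, the kernel $K_\lambda$ of $m_\lambda(P)$ satisfies*
$$
|K_\lambda(x,y)|\le C\lambda^{d-1}\big(1+\lambda\delta(x,y)\big)^{-\frac{d-1}2}.
$$

We postpone its verification and deduce (1).

**Proof of (1).** Let $\lambda\le\mu$, $\|f\|=\|g\|=1$ and $d\sigma=|\chi_\mu g|^2dx$. For a bounded function $u$, put $w=u|\chi_\mu g|^2$. Then $\int\chi_\lambda f\,\bar u\,d\sigma=\langle f,\chi_\lambda^*w\rangle$, so (5) gives
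$$
\Big|\int\chi_\lambda f\,\bar u\,d\sigma\Big|^2\le\iint|K_\lambda(x,y)|\,|u(x)|\,|u(y)|\,d\sigma(x)\,d\sigma(y).\tag{6}
$$
Take $u=\chi_\lambda f$. Using $2|u(x)u(y)|\le|u(x)|^2+|u(y)|^2$ and the symmetry of $K_\lambda$, we obtain
$$
\|\chi_\lambda f\,\chi_\mu g\|^2=\int|u|^2d\sigma\le\sup_x\int|K_\lambda(x,y)|\,d\sigma(y).
$$
For $j\ge0$, the set of $y$ with $2^j\le1+\lambda\delta(x,y)<2^{j+1}$ has $\sigma$-measure at most $C2^j/\lambda$ by Proposition 2.1. It is empty unless $2^j\le C\lambda$. Proposition 2.2 therefore yields
$$
\int|K_\lambda(x,y)|\,d\sigma(y)\le C\lambda^{d-2}\sum_{1\le2^j\le C\lambda}2^{j\frac{3-d}2}\le C\Lambda(d,\lambda)^2.\qquad\square
$$

**Proof of Proposition 2.2.** For all $k$ and $n$,
$$
|L^km_\lambda(\tau)|\le C_{k,n}(1+|\tau-\lambda|)^{-n},\qquad\tau\ge0.\tag{7}
$$
This follows from $\rho\in\mathcal S(\mathbb R)$, using the first expression for $L$ when $\tau\ge1$ and the second when $\tau\le1$.

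Put $r=\delta(x,y)$ and $G(\tau)=\tau^{d-1}(1+\tau r)^{-\frac{d-1}2}$. Since $G$ is increasing and $G(\tau)/\tau^{d-1}$ is non-increasing, we have $G(\tau)\le(1+|\tau-\lambda|)^{d-1}G(\lambda)$. We now use polar coordinates and the classical bound
$$
\Big|\int_{\mathbb S^{d-1}}e^{is\omega_1}d\omega\Big|\le C(1+|s|)^{-\frac{d-1}2}.
$$
Together with (7), they give
$$
\big|[L^km_\lambda](r)\big|\le C\int_0^\infty\frac{G(\tau)\,d\tau}{(1+|\tau-\lambda|)^{d+1}}\le CG(\lambda).
$$
For $m=m_\lambda$ the last term of (4) is bounded uniformly in $\lambda$, while $G(\lambda)\ge G(1)\ge c>0$. Hence $|K_\lambda(x,y)|\le CG(\lambda)$. $\square$

## 3. Trilinear Estimates

For (2) we replace Schur's test by the Hardy–Littlewood–Sobolev inequality for $\sigma$. This inequality is known for measures with a growth condition [8]. We include the layer-cake proof, as in [10, §4.3].

**Lemma 3.1.** *If a measure $\sigma$ on $M$ satisfies $\sigma(B(x,r))\le Ar$ for all $x$ and $r$, then for $u\ge0$,*
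$$
\iint\frac{u(x)u(y)}{\delta(x,y)^{1/2}}\,d\sigma(x)\,d\sigma(y)\le9A^{1/2}\|u\|_{L^{4/3}(\sigma)}^2 .
$$

**Proof.** For any Borel set $E$ and any $x$,
$$
\int_E\delta(x,y)^{-1/2}d\sigma(y)\le\int_0^\infty\min\big(\sigma(E),As^{-2}\big)\,ds=2A^{1/2}\sigma(E)^{1/2}.
$$
Normalize $\|u\|_{L^{4/3}(\sigma)}=1$ and let $E_s=\{u>s\}$, so that $\sigma(E_s)\le s^{-4/3}$. Write $u(x)=\int_0^\infty\mathbf 1_{E_s}(x)\,ds$ and $u(y)=\int_0^\infty\mathbf 1_{E_t}(y)\,dt$. By symmetry, the double integral is twice the contribution of $t<s$. It is therefore at most
$$
4A^{1/2}\int_0^\infty\sigma(E_s)\int_0^s\sigma(E_t)^{1/2}\,dt\,ds\le12A^{1/2}\int_0^\infty s^{1/3}\sigma(E_s)\,ds=9A^{1/2}.\qquad\square
$$

**Proof of (2).** Let $\nu$ be the largest frequency, $\|f\|=\|g\|=\|h\|=1$ and $d\sigma=|\chi_\nu h|^2dx$. Inequality (6) holds for this measure, and Lemma 3.1 applies to it by Proposition 2.1. Since $d\ge2$, Proposition 2.2 gives $|K_\lambda|\le C\lambda^{d-\frac32}\delta^{-\frac12}$. The right side of (6) is thus at most $C\lambda^{d-\frac32}\|u\|^2_{L^{4/3}(\sigma)}$, and by duality
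$$
\|\chi_\lambda f\|_{L^4(\sigma)}\le C\lambda^{\frac{2d-3}4}.
$$
The same argument applies to $\chi_\mu g$. By Hölder's inequality,
$$
\|\chi_\lambda f\,\chi_\mu g\,\chi_\nu h\|\le\|\chi_\lambda f\|_{L^4(\sigma)}\|\chi_\mu g\|_{L^4(\sigma)}\le C(\lambda\mu)^{\frac{2d-3}4}.
$$
This completes the proof of Theorem 1.1. $\square$

## 4. The Logarithm in Dimension Three

In this supplementary section $d=3$. Formula (4) lets us transfer to $M$ the classical computation of the convolution of two spheres in $\mathbb R^3$.

**Proposition 4.1** (Gan, Zhang and Zhu [7]). *For $1\le\lambda\le\mu$, we have $\|\chi_\lambda f\,\chi_\mu g\|\le C\lambda^{1/2}\|f\|\,\|g\|$.*

Write $\|K\|_{\rm op}$ for the norm on $L^2(M)$ of the operator with kernel $K$. Products of kernels are taken pointwise. For $b\in C^7(M\times M)$,
$$
\|bK\|_{\rm op}\le C\|b\|_{C^7}\|K\|_{\rm op}.\tag{8}
$$
Indeed, a partition of unity and Fourier series in six variables write $b$ as $\sum_j\alpha_j(x)\beta_j(y)$ with $\sum_j\|\alpha_j\|_\infty\|\beta_j\|_\infty\le C\|b\|_{C^7}$.

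**Lemma 4.2.** *For $m\in\mathcal E$, we have $\|[m](\delta)\|_{\rm op}\le C\sup|m|$.*

**Proof.** Let $|m|_j=\sup_\tau(1+|\tau|)^j|m(\tau)|$. The operator $L$ preserves $\mathcal E$, since it replaces $\phi(t)$ by $\frac12\int_t^\infty s\phi(s)\,ds$. Every $m\in\mathcal E$ equals $m*\psi$ for one fixed $\psi\in\mathcal S(\mathbb R)$. Hence $|m'|_j+|m''|_j\le C_j|m|_j$, and so $|Lm|_{j+1}\le C_j|m|_j$.

We prove $\|[m](\delta)\|_{\rm op}\le C_j|m|_j$ by descending induction on $j$. The case $j=0$ is the lemma. For $j\ge4$ the kernel itself is bounded by $C|m|_j$. Assume the claim for all indices greater than $j$, and consider (4).

The left side has norm at most $|m|_0$. The terms with $k\ge1$ have norm at most $C|L^km|_{j+k}\le C|m|_j$, by (8) and the induction hypothesis. The last term is pointwise at most $C|m|_0$ by Parseval's formula, because $R(\cdot,x,y)$ extends to a compactly supported $C^2$ function with uniform bounds. Thus $\|a_0[m](\delta)\|_{\rm op}\le C|m|_j$, and we conclude by (8) with $b=1/a_0$. $\square$

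**Proof of Proposition 4.1.** If $\mu\le2\lambda$, the result follows from Hölder's inequality and Sogge's linear estimate $\|\chi_\lambda f\|_{L^4(M)}\le C\lambda^{1/4}\|f\|$ [11]. So let $\mu\ge2\lambda$ and $\|f\|=\|g\|=1$.

Expand $f$ and $g$ in a real orthonormal basis with $Pe_j=\lambda_je_j$. The Cauchy–Schwarz inequality gives
$$
|\langle\chi_\lambda f\,\chi_\mu g,w\rangle|^2\le\sum_{i,j}m_\lambda(\lambda_i)\,m_\mu(\lambda_j)\,|\langle e_ie_j,w\rangle|^2=\iint K_\lambda K_\mu\,\overline{w(x)}\,w(y)\,dx\,dy .
$$
It suffices to show that $\|K_\lambda K_\mu\|_{\rm op}\le C\lambda$.

Write $K_\lambda=S_\lambda+R_\lambda$, where $R_\lambda$ is the last term of (4). Both $\|R_\lambda\|_{C^7}$ and $\|K_\lambda\|_{\rm op}$ are uniformly bounded. By (8), the kernel
$$
K_\lambda K_\mu-S_\lambda S_\mu=R_\lambda K_\mu+R_\mu K_\lambda-R_\lambda R_\mu
$$
has norm $O(1)$. By (8) again, it remains to estimate $\|\kappa(\delta)\|_{\rm op}$ for $\kappa=[L^km_\lambda]\,[L^lm_\mu]$ and $0\le k,l\le N$.

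The function $\kappa(|z|)$ is smooth on $\mathbb R^3$. It is compactly supported in $|z|<\varepsilon$, by the support property of $W_k$. Its Fourier transform is therefore $m(|\xi|)$, where $m\in\mathcal E$ corresponds to $\phi(t)=\int_{\mathbb R^2}\kappa(|(t,z')|)\,dz'$. Thus $\kappa=[m]$, and by (7),
$$
|m(|\xi|)|\le C\int_{\mathbb R^3}\frac{d\eta}{(1+|p-\lambda|)^5(1+|q-\mu|)^5},\qquad p=|\eta|,\quad q=|\xi-\eta| .
$$
If $|\xi|\ge\mu/4$, we integrate in the variables $(p,q)$. The volume element is $2\pi|\xi|^{-1}pq\,dp\,dq$, so the integral is at most $C\lambda\mu/|\xi|\le C\lambda$.

If $|\xi|<\mu/4$, then $|p-\lambda|+|q-\mu|\ge\mu-\lambda-|\xi|\ge\mu/4$. The integral is then at most
$$
\frac4\mu\int_{\mathbb R^3}\frac{d\eta}{(1+|p-\lambda|)^4}\le\frac{C\lambda^2}\mu\le C\lambda .
$$
Hence $\sup|m|\le C\lambda$, and Lemma 4.2 gives $\|\kappa(\delta)\|_{\rm op}\le C\lambda$. $\square$
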